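\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)},leftmargin=*}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\A{{\mathbb A}}
\newcommand{\I}{\mathbf{i}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\wt}{wt}

\title[Real forms by degree reduction]{Real forms of the surfaces $xy=p(z)$ and of Koras-Russell threefolds by degree reduction}
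\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Blanc, Bot and Poloni: the classification of the real forms of the surfaces $xy=p(z)$, and the uniqueness of the real form of a Koras-Russell threefold of the first kind. Both proofs rest on one elementary lemma about weighted homogeneous polynomials in two variables, and neither uses Galois cohomology. The first is self-contained and needs no information on automorphism groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A real algebraic variety that becomes isomorphic to a complex variety $X$ after extension of scalars is called a \emph{real form} of $X$. The affine plane has only one, by a theorem of Kambayashi \cite{Kambayashi}. In \cite{BBP}, Blanc, Bot and Poloni determined the real forms of two families of varieties that resemble affine spaces. The purpose of this text is to give simpler proofs of their two main theorems.

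The first family consists of the Gizatullin surfaces
\[D_p=\Spec(\C[x,y,z]/(xy-p(z))),\qquad d=\deg(p)\ge 2.\]
If $D_p$ has a real form, then $p$ can be chosen real (see Proposition~\ref{Prop:Forms}) and \emph{in reduced form}, that is, monic and with no term of degree $d-1$.

\begin{mytheorem}[Blanc--Bot--Poloni]\label{ThmA}
Let $p=z^mq(z^n)$ be a real polynomial in reduced form, of degree $d\ge2$. Here $m\ge 0$, $n\ge1$, $q\in\R[z]$, $q(0)\ne0$, and $n$ is as large as possible when $q\neq1$. Then each of the surfaces
\[S_{abc}=\Spec\big(\R[x,y,z]/(x^2+(-1)^ay^2+(-1)^bz^mq((-1)^cz^n))\big),\]
with $a,b,c\in\{0,1\}$, is a real form of $D_p$, and every real form of $D_p$ is isomorphic to exactly one surface in the relevant row below.
\[\begin{array}{|l|c|l|}
\hline
\text{Case}&\text{Number}&\text{Surfaces}\\ \hline
q=1,\ d=2\text{ or }d\text{ odd}&2&S_{000},S_{110}\\ \hline
q=1,\ d\ge4\text{ even}&3&S_{000},S_{010},S_{110}\\ \hline
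q\ne1,\ n\text{ odd}&3&S_{000},S_{010},S_{110}\\ \hline
q\ne1,\ n\text{ even},\ d=2\text{ or }d\text{ odd}&4&S_{abb},\ a,b\in\{0,1\}\\ \hline
q\ne1,\ n\text{ even},\ d\ge4\text{ even}&6&S_{00c},S_{a1c},\ a,c\in\{0,1\}\\ \hline
\end{array}\]
\end{mytheorem}

The proof in \cite{BBP} starts from Makar-Limanov's generators of $\Aut(D_p)$ \cite{ML}. It decomposes this group as an amalgamated product, applies Kambayashi's theorem on the cohomology of such products, determines the two factors, computes their cohomology sets and finally converts the cocycles into equations.

None of these steps is needed here. We consider all presentations $xy=P(z)$ of the surface, and join the functions $x$ and $y$ by an edge. A degree reduction shows that any two vertices of the resulting graph are joined by a unique shortest path. A real structure therefore fixes a vertex or flips an edge. The real form is $xy=P(z)$ in the first case and $x^2+y^2=P(z)$ in the second, with $P$ real. For $d\ge3$ the graph is a tree, and this also decides which of these surfaces are isomorphic.

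The graph is essentially the graph of kernels of locally nilpotent derivations studied by Daigle \cite{Daigle}, following an idea of Freudenburg. We claim no novelty for its shape (compare also \cite{ML,BD}), but we prove all that we use. The method of leading forms goes back to Rentschler \cite{Rentschler} and Makar-Limanov, and taking the midpoint of a path is the usual fixed point argument for trees \cite{Serre}.

The second family consists of the Koras-Russell threefolds of the first kind.

\begin{mytheorem}[Blanc--Bot--Poloni]\label{ThmB}
Let $d\ge2$, and let $2\le k<\ell$ be coprime integers. Up to isomorphism, the only real form of
\[X_{d,k,\ell}=\Spec(\C[x,y,z,t]/(x^dy+z^k+x+t^\ell))\]
is $\Spec(\R[x,y,z,t]/(x^dy+z^k+x+t^\ell))$.
\end{mytheorem}

Here we quote three published results, all of which are also used in \cite{BBP}: Kambayashi's theorem on forms of the plane over a field, the splitting of $\Aut(X_{d,k,\ell})$ from \cite{MJ}, and the lifting theorem of \cite{EMV}. They are stated in Section~\ref{Sec:KR}.

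The main step is to straighten a real structure of $\C[x,z,t]$ that fixes $x$ (Proposition~\ref{Prop:Family}). This is proved in \cite[Section~5]{BBP}. It is also a case of \cite[Remark~8]{Dutta}, which depends on Sathaye's theorem on $\A^2$-fibrations \cite{Sathaye}; see also \cite{DGL}. We use none of these results. We keep from \cite{BBP} the idea of starting over $\R(x)$ and removing denominators, but we remove them by the same degree reduction as for the surfaces. This avoids Furter's theorem on limits of variables \cite{Furter}, the descent of variables from $\C$ to $\R$, and the lifting of arbitrary automorphisms from a fibre. A single square root of a unipotent automorphism then replaces the two remaining inductions of \cite{BBP}, on congruence subgroups and on a subnormal series of $\Aut(X_{d,k,\ell})$. In particular, the factors of this series need not be known.

\section{Notation, reminders and a lemma}

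\subsection{Real structures}
A \emph{real structure} on a $\C$-algebra $B$ is an antilinear ring involution $\sigma$. The real forms of an affine variety $\Spec(B)$ are the spectra of the fixed rings $B^\sigma$, and conjugate real structures give isomorphic forms. As $2f=(f+\sigma f)-\I\cdot\I(f-\sigma f)$, every $\sigma$-stable complex subspace of $B$ is spanned by fixed elements.

\subsection{Derivations and leading forms}\label{Sec:Leading}
Let $D$ be a nonzero locally nilpotent $\C$-derivation of a domain $B$. For $f\ne0$, put $\deg_D(f)=\max\{j\mid D^jf\ne0\}$. The Leibniz rule gives $\deg_D(fg)=\deg_D(f)+\deg_D(g)$. In particular, all factors of a nonzero element of $\ker D$ lie in $\ker D$.

Suppose that $B=\C[g_1,\dots,g_r]$ is contained in a graded domain. We write $f^+$ for the top homogeneous component of $f\neq 0$ and $\wt(f)$ for its weight. Assume that each $f\in B$ is a linear combination of monomials in the $g_i$ of weight at most $\wt(f)$. Then the leading forms span $B^+=\C[g_1^+,\dots,g_r^+]$, and $\wt(Df)\le\wt(f)+e$ for all $f$, where $e=\max_i(\wt(Dg_i)-\wt(g_i))$. Sending $f^+$ to the component of $Df$ of weight $\wt(f)+e$ thus defines a derivation of $B^+$. It is nonzero by the choice of $e$, it is locally nilpotent, and it kills $f^+$ whenever $Df=0$.

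\subsection{Homogeneous elements of a kernel}
The following lemma will provide both degree reductions.

\begin{lemma}\label{Lem:Key}
Let $d\ge1$, and grade $\C[s,t]$ by rational weights $0<\wt(s)\le\wt(t)$. Let $h\in G=\C[s^d,t^d,st]$ be homogeneous, with at least two terms, and killed by a nonzero locally nilpotent derivation $D$ of $G$. Then
\[h=\lambda(t-\gamma s^n)^m,\]
where $\lambda,\gamma\in\C^*$, $m,n\ge1$, $\wt(t)=n\wt(s)$ and $d$ divides $n+1$.
\end{lemma}

\begin{proof}
We first extend $D$ to a locally nilpotent derivation of $\C[s,t]$ (compare \cite{Vasconcelos}). The ring $G$ consists of the invariants of $g\colon(s,t)\mapsto(\varepsilon s,\varepsilon^{-1}t)$, where $\varepsilon$ is a primitive $d$-th root of unity. The extension of $D$ to $\C(s,t)$ is unique, so it commutes with $g$. From $D(s^d),D(t^d)\in G$ we get $Ds\in\C[s^{\pm1},t]$ and $Dt\in\C[s,t^{\pm1}]$. As $tDs+sDt\in G$, both $Ds$ and $Dt$ lie in the intersection $\C[s,t]$ of these two rings. If $f\in\C[s,t]$ is an eigenvector of $g$ and $Df\neq0$, then $Df$ is an eigenvector too, and the identity
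\[D(f^d)^d=d^d\,(f^d)^{d-1}\,(Df)^d\]
in $G$ gives $\deg_D((Df)^d)=\deg_D(f^d)-d$. Hence a power of $D$ kills $s$ and $t$.

Write $k\wt(t)=n\wt(s)$ with coprime integers $1\le k\le n$. Then $h$ is the product of a monomial and of at least one binomial $t^k-\gamma s^n$, $\gamma\in\C^*$, and $D$ kills every factor. If $s$, $t$ or a second, different binomial occurred, then $D$ would kill both $s$ and $t$. So $h=\lambda(t^k-\gamma s^n)^m$ and
\[kt^{k-1}Dt=\gamma ns^{n-1}Ds\neq0.\]
If $k\ge2$, then $t$ divides $Ds$ and $s$ divides $Dt$, which yields the contradiction $\deg_D(t)<\deg_D(s)<\deg_D(t)$. Thus $k=1$. Finally, $g(h)=h$ gives $\varepsilon^{n+1}=1$.
\end{proof}

\section{The surfaces $D_p$}

In this section, $p\in\C[z]$ has degree $d\ge2$ and $B$ is the coordinate ring of $D_p$. For $\kk=\R$ or $\C$, we call $P,Q\in\kk[z]$ \emph{$\kk$-equivalent} if $Q(z)=\lambda P(\alpha z+\beta)$ for some $\lambda,\alpha\in\kk^*$ and $\beta\in\kk$.

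\subsection{Frames}

\begin{definition}
A \emph{frame} is a triple $(x,y,z)$ of generators of the $\C$-algebra $B$ such that $xy=P(z)$ for some polynomial $P$ of degree $d$, called the \emph{polynomial of the frame}.
\end{definition}

As $B$ is a domain of dimension two, $xy=P(z)$ is then a presentation of $B$. So the monomials $x^iz^j$ and $y^{i+1}z^j$, with $i,j\ge0$, form a basis of $B$, and $B[1/x]=\C[x^{\pm1},z]$. We denote by $\delta_x$ the degree in $z$ on this last ring. Since $y=P(z)/x$ and $d\ge2$, the basis shows that
\begin{equation}\label{Eq:Low}
\begin{aligned}
\{f\in B\mid\delta_x(f)\le0\}&=\C[x],\\
\{f\in B\mid\delta_x(f)\le1\}&=\C[x]+\C[x]z.
\end{aligned}
\end{equation}

\begin{lemma}\label{Lem:Frames}
Let $(x,y,z)$ be a frame with polynomial $P$.
\begin{enumerate}
\item\label{Frames1} Every $z'=\alpha z+r(x)$, with $\alpha\in\C^*$ and $r\in\C[x]$, belongs to a frame $(x,y',z')$.
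\item\label{Frames2} Let $(x',y',z')$ be a frame with polynomial $Q$, such that $x'\in\C[x]$. Then $\C x'=\C x$, $\delta_{x'}=\delta_x$, and $z'=\alpha z+r(x)$ as in \ref{Frames1}. Moreover, $Q(\alpha z+r(0))$ is proportional to $P(z)$, and $\C y'=\C y$ if and only if $r$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{Frames1} Take $y'=P\big((z'-r(0))/\alpha\big)/x$, which lies in $y+\C[x,z]$.

\ref{Frames2} As $x'$ is a nonconstant polynomial in $x$, we have $\delta_{x'}(x)=0$, so $\C[x]=\C[x']$ and $x'$ is proportional to some $x-c$. If $c\ne0$, then $B/(x-c)\simeq\C[z]$ is a domain, whereas $B/(x')\simeq\C[Y,Z]/(Q(Z))$ is not. So $c=0$. Now $\C[x^{\pm1}][z]=\C[x^{\pm1}][z']$ gives $\delta_{x'}=\delta_x$, and \eqref{Eq:Low}, applied to both frames, gives the form of $z'$. Up to scalars, $P$ and $Q$ are the minimal polynomials of $z$ and of $z'\equiv\alpha z+r(0)$ in $B/(x)$, whence the relation between them. Lastly, $\C y'=\C y$ means that $Q(\alpha z+r(x))$ is proportional to $P(z)$, and this happens exactly when $r$ is constant.
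\end{proof}

\subsection{The graph of frames}

\begin{definition}
The vertices of the graph $\Gamma$ are the lines $\C x$, where $x$ is the first entry of a frame. Two vertices $\C x$, $\C y$ are adjacent if there is a frame $(x,y,z)$. We write $x$ for the vertex $\C x$.
\end{definition}

Adjacency is symmetric, as $(y,x,z)$ is a frame with the same polynomial as $(x,y,z)$. In the next two lemmas we fix a vertex $u$ and put $\delta=\delta_u$. Then $\delta(u)=0$, and $\delta$ is positive on all other vertices, by \eqref{Eq:Low} and Lemma~\ref{Lem:Frames}.

\begin{lemma}\label{Lem:Down}
Every vertex $x\ne u$ has a neighbour $y$ with $\delta(y)<\delta(x)$.
\end{lemma}

\begin{proof}
Choose a frame $(x,y,z)$ with $\delta(z)$ minimal, and scale $y$ so that its polynomial is monic. Suppose that $\delta(y)\ge\delta(x)$, and note that $d\,\delta(z)=\delta(x)+\delta(y)>0$.

Give $x$ and $z$ the weights $\delta(x)$ and $\delta(z)$ in $\C[x^{\pm1},z]$. Then $y^+=z^d/x$ has weight $\delta(y)$, and the leading forms of the basis monomials of $B$ are distinct monomials. So \S\ref{Sec:Leading} applies, and setting $x=s^d$, $z=st$, we have
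\[B^+=\C[s^d,t^d,st],\qquad \wt(s)=\delta(x)/d\le\wt(t)=\delta(y)/d.\]
Take a frame $(u,v,w)$. The locally nilpotent derivation $u\,\partial/\partial w$ of $\C[u^{\pm1},w]$ preserves $B$ and kills $u$. Hence $u^+$ is killed by a nonzero locally nilpotent derivation of $B^+$.

Let $\xi,\eta,\zeta\in\C[u^{\pm1}]$ be the leading coefficients of $x,y,z$ as polynomials in $w$. As $\xi\eta=\zeta^d$, we can write $(\xi,\eta,\zeta)=(s_0^d,t_0^d,s_0t_0)$, with $s_0,t_0\neq0$ algebraic over $\C(u)$. Expand $u$ in the basis monomials $x^iz^j$, $y^{i+1}z^j$, and compare the coefficients of $w^N$, where $N=\wt(u)>0$. This gives
\[0=u^+(s_0,t_0).\]
So $u^+$ has at least two terms, and Lemma~\ref{Lem:Key} yields $t_0=\gamma s_0^n$ and $\delta(y)=n\,\delta(x)$, where $\gamma\in\C^*$ and $n+1=jd$ for an integer $j$. Thus $\delta(z)=j\,\delta(x)$ and $\zeta=\gamma\xi^j$, that is, $\delta(z-\gamma x^j)<\delta(z)$. By Lemma~\ref{Lem:Frames}\ref{Frames1}, this contradicts the choice of the frame.
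\end{proof}

\begin{lemma}\label{Lem:Peak}
Suppose that a vertex $x\neq u$ has two distinct neighbours $y,y'$ such that $M=\max(\delta(y),\delta(y'))\le\delta(x)$. Then $d=2$, $M=\delta(x)$, and $y,y'$ are adjacent.
\end{lemma}

\begin{proof}
Take frames $(x,y,z)$ and $(x,y',z')$. By Lemma~\ref{Lem:Frames}, after an affine change of $z'$ and a scaling of $y$ and $y'$, they have the same monic polynomial $P$, and $z'=z+xr$ with $0\neq r\in\C[x]$. Then
\[\delta(x)\le\delta(xr)\le\max(\delta(z),\delta(z'))=\frac{\delta(x)+M}{d}\le\frac2d\,\delta(x).\]
So $d=2$, $M=\delta(x)$ and $r\in\C^*$. Taylor's formula now gives $y'=y+rP'(z)+r^2x$, and then $yy'=r^2P(z+y/r)$. Hence $(y,y',z+y/r)$ is a frame.
\end{proof}

\begin{proposition}\label{Prop:Graph}
Any two vertices of $\Gamma$ are joined by a unique shortest path. If $d\ge3$, then $\Gamma$ is a tree.
\end{proposition}

\begin{proof}
Fix a vertex $u$ and let $\delta=\delta_u$. By Lemma~\ref{Lem:Down}, every vertex is joined to $u$. Let $x_0,\dots,x_r=u$ be a shortest path. Its last step decreases $\delta$. If $\delta(x_i)>\delta(x_{i+1})$ with $i\geq 1$, then $\delta(x_{i-1})>\delta(x_i)$, since otherwise Lemma~\ref{Lem:Peak} would allow us to skip $x_i$. So every step decreases $\delta$. By Lemma~\ref{Lem:Peak} again, a vertex has at most one neighbour with smaller $\delta$. The path is therefore determined by $x_0$.

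If $\Gamma$ contains a cycle, then Lemma~\ref{Lem:Peak}, applied to a vertex of the cycle where $\delta$ is largest, gives $d=2$.
\end{proof}

\subsection{Real forms}

\begin{notation}
For $P\in\R[z]$ of degree $d$, we consider the real surfaces
\[U_P=\{xy=P(z)\}\subset\A^3_\R,\qquad V_P=\{x^2+y^2=P(z)\}\subset\A^3_\R.\]
Given a real structure $\sigma$ on $B$, we call a frame $(x,y,z)$ \emph{split} if $\sigma$ fixes $x,y,z$, and \emph{twisted} if $\sigma$ exchanges $x,y$ and fixes $z$.
\end{notation}

In both cases the polynomial of the frame is real. A split frame with polynomial $P$ amounts to an isomorphism $\Spec(B^\sigma)\simeq U_P$. Taking the real and imaginary parts of $x$, a twisted one amounts to an isomorphism $\Spec(B^\sigma)\simeq V_P$. As $\sigma$ sends frames to frames, it acts on $\Gamma$.

\begin{lemma}\label{Lem:Edge}
Every real structure $\sigma$ on $B$ preserves an edge of $\Gamma$. Each preserved edge comes from a split frame if its ends are fixed, and from a twisted frame if they are exchanged.
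\end{lemma}

\begin{proof}
The shortest path from a vertex to its image is reversed by $\sigma$. So $\sigma$ preserves its middle edge or its middle vertex. In the latter case, take a frame $(x,y,z)$ with $\sigma x=x$. By Lemma~\ref{Lem:Frames} we have $\sigma z=\alpha z+r(x)$, so one of the fixed elements $z+\sigma z$ and $\I(z-\sigma z)$ is the last entry of a frame starting with $x$. We may thus assume that $\sigma z=z$. The same lemma then gives $\C\sigma y=\C y$, so an edge is preserved.

Now let $(x,y,z)$ be any frame whose edge is preserved. After scaling, $\sigma$ fixes or exchanges the elements $x$ and $y$. Then $(x,y,\sigma z)$ is a frame, so $\C+\C z$ is $\sigma$-stable by Lemma~\ref{Lem:Frames}. It remains to replace $z$ with a nonconstant fixed element of this space.
\end{proof}

\begin{proposition}\label{Prop:Forms}
The real forms of $D_p$ are the surfaces $U_P$ and $V_P$, where $P\in\R[z]$ is $\C$-equivalent to $p$. If $d\ge3$, then for any two such polynomials $P,Q$:
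\begin{enumerate}
\item\label{UV} $U_P\not\simeq V_Q$;
\item\label{VV} $V_P\simeq V_Q$ if and only if $P,Q$ are $\R$-equivalent with a factor $\lambda>0$;
\item\label{UU} $U_P\simeq U_Q$ if and only if $P,Q$ are $\R$-equivalent.
\end{enumerate}
\end{proposition}

\begin{proof}
These surfaces are clearly real forms of $D_p$. By Lemma~\ref{Lem:Frames}, two frames that share a vertex have $\C$-equivalent polynomials. As $\Gamma$ is connected, the polynomial of every frame is $\C$-equivalent to $p$. So there are no other real forms, by Lemma~\ref{Lem:Edge}.

Let $d\ge3$, so that $\Gamma$ is a tree. The conditions in \ref{VV} and \ref{UU} are clearly sufficient. For the remaining claims, we compare two frames of one real structure $\sigma$.

If $\sigma$ has a twisted frame $(x,y,z)$ with polynomial $P$, it exchanges the two components of the tree obtained by deleting this edge. So it fixes no vertex, which proves \ref{UV}, and it preserves no other edge. Up to exchanging its first two entries, any other twisted frame is therefore $(\mu x,\overline\mu y,\alpha z+\beta)$, with $\mu\in\C^*$ and $\alpha,\beta$ real. Its polynomial satisfies $Q(\alpha z+\beta)=|\mu|^2P(z)$. This proves \ref{VV}.

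If two split frames share a vertex, then $\alpha$ and $r$ in Lemma~\ref{Lem:Frames} are real, so their polynomials are $\R$-equivalent. In general, the path between the first vertices of two split frames is fixed pointwise by $\sigma$, and each of its edges comes from a split frame by Lemma~\ref{Lem:Edge}. This proves \ref{UU}.
\end{proof}

Only some signs remain to be counted.

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Put $p_c=z^mq((-1)^cz^n)$. Then $p_0=p$, and $p_1=\varepsilon^{-m}p(\varepsilon z)$ where $\varepsilon^n=-1$. So
\[S_{0bc}=V_{(-1)^{b+1}p_c}\qquad\text{and}\qquad S_{1bc}\simeq U_{p_c}\simeq U_{-p_c}\]
are real forms of $D_p$.

Conversely, let $P\in\R[z]$ be $\C$-equivalent to $p$. Real affine changes of $z$ and positive scalings of $P$ affect neither $U_P$ nor $V_P$. We may thus assume that $\pm P$ is in reduced form, so that $\pm P=\alpha^{-d}p(\alpha z)$ with $\alpha\in\C^*$, and moreover that $|\alpha|=1$. If $q=1$, then $P=\pm p$. Otherwise, $\alpha^{nj}$ is real whenever $z^{d-nj}$ occurs in $p$, and these integers $j$ have greatest common divisor $1$, as $n$ is maximal. So $\alpha^n=(-1)^c$ and $P=\pm p_c$ for some $c$. By Proposition~\ref{Prop:Forms}, every real form is one of the $S_{abc}$.

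Suppose that $d\ge3$. Consider an identity $\lambda p_c(\alpha z+\beta)=\pm p_{c'}(z)$ with $\lambda>0$ and $\alpha,\beta$ real. The terms of degree $d-1$ give $\beta=0$, and those of degrees $d$ and $m$ give $\lambda|\alpha|^d=\lambda|\alpha|^m=1$. Whether or not $q=1$, the left-hand side is therefore $p_c(\pm z)$. If $q\ne1$, the four polynomials $\pm p_0,\pm p_1$ are distinct, because $q(0)\ne0$ and $n$ is maximal. If $q=1$, the index $c$ plays no role and we ignore it. By Proposition~\ref{Prop:Forms}, the isomorphism classes are then the classes of triples $(a,b,c)$ modulo $2$ under the relations
\[(1,0,c)\sim(1,1,c)\qquad\text{and}\qquad(a,b,c)\sim(a,b+m,c+n),\]
the second of which comes from $z\mapsto-z$. The first relation alone leaves the surfaces $S_{00c},S_{01c},S_{11c}$, and the second has the following effect.
\begin{itemize}
\item If $q=1$, then $m=d$. It identifies $S_{000}$ with $S_{010}$ if $d$ is odd, and is trivial if $d$ is even.
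\item If $q\neq1$ and $n$ is odd, it reduces us to $c=0$, leaving three classes.
\item If $q\neq1$ and $n$ is even, then $m\equiv d\pmod 2$. For $d$ odd it reduces us to $b=c$, leaving four classes. For $d$ even it is trivial, leaving six.
\end{itemize}

Suppose now that $d=2$, so $p=z^2+\mu$. If $\mu=0$, each $S_{abc}$ is a cone $F=0$, for a nondegenerate real quadratic form $F$. It is isomorphic to $S_{000}$, which has one real point, or to $S_{110}$, which has infinitely many. If $\mu\ne0$, each $S_{abc}$ is a quadric $F=1$. The four signatures of $F$ are realised by the surfaces $S_{abb}$, of equations $x^2\pm y^2+z^2\pm\mu=0$. Their real loci are the empty set, a sphere and the two kinds of hyperboloid, no two of which are homeomorphic.
\end{proof}

\section{Koras-Russell threefolds}\label{Sec:KR}

In this section, $R=\C[x,z,t]$, and $\rho$ is the real structure that conjugates the coefficients. Jacobian determinants are taken with respect to $z,t$.

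\subsection{Real structures of the three-space fixing a coordinate}

\begin{theorem}[{\cite[Theorem~3]{Kambayashi}}]\label{Thm:Kambayashi}
Let $L/K$ be a finite separable field extension and $A$ a $K$-algebra. If $A\otimes_KL$ is a polynomial ring in two variables over $L$, then $A$ is a polynomial ring in two variables over $K$.
\end{theorem}

We pass from the field $\R(x)$ to the ring $\R[x]$ by means of Lemma~\ref{Lem:Key}.

\begin{proposition}\label{Prop:Family}
Let $\sigma$ be a real structure on $R$ with $\sigma x=x$. Then $R=\C[x,u,v]$ for some $u,v\in R^\sigma$.
\end{proposition}

\begin{proof}
Call a pair $u,v\in R^\sigma$ \emph{admissible} if $\C(x)[u,v]=\C(x)[z,t]$. Such pairs exist: apply Theorem~\ref{Thm:Kambayashi} to the $\R(x)$-algebra $\C(x)[z,t]^\sigma$, and multiply the two variables by suitable elements of $\R[x]$. The Jacobian $J$ of an admissible pair is a nonzero element of $\C(x)\cap R=\C[x]$. Choose a pair with $\deg(J)$ minimal, and put $T=\C[x,u,v]$.

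Suppose that $T\ne R$, say $z\notin T$. Let $c\in\C[x]$ be nonzero of least degree with $cz\in T$, and fix a root $\omega\in\C$ of $c$. For $f\in R$, write $f_\omega=f(\omega,z,t)$. Among the admissible pairs that generate $T$ over $\C[x]$, all of which have the same $\deg(J)$, choose one with $\deg(u_\omega)+\deg(v_\omega)$ minimal. Here all constants have degree $0$. We may assume that $\deg(u_\omega)\le\deg(v_\omega)$. If $\omega$ is real, then $\sigma$ preserves the ideal $(x-\omega)$ and fixes $u,v$, so for $F\in\C[U,V]$,
\begin{equation}\label{Eq:Conj}
F(u_\omega,v_\omega)=0\quad\Longrightarrow\quad\overline F(u_\omega,v_\omega)=0.
\end{equation}

{\bf (A)} Suppose that $u_\omega$ is a constant $\gamma$. If $\omega$ is real, then so is $\gamma$, by \eqref{Eq:Conj}. Hence there is in any case some $g\in\R[x]$ with $g(\omega)=\gamma$. The $\sigma$-fixed element $u-g$ is divisible by $x-\omega$, thus also by $x-\overline\omega$, and thus by the minimal polynomial $\pi\in\R[x]$ of $\omega$. The pair $((u-g)/\pi,v)$ is admissible with Jacobian $J/\pi$, which contradicts the minimality of $\deg(J)$.

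{\bf (B)} Suppose that $u_\omega$ is not constant. Write $cz=h(x,u,v)$ and put $H=h(\omega,U,V)$. Then $H\ne0$ by the minimality of $c$, and $H(u_\omega,v_\omega)=0$, so $H$ is not constant. By the chain rule,
\[\frac{\partial h}{\partial u}\frac{\partial}{\partial v}-\frac{\partial h}{\partial v}\frac{\partial}{\partial u}=\frac cJ\,\frac{\partial}{\partial t}.\]
The left-hand side preserves $T$, and the right-hand side is locally nilpotent. Reducing $T$ modulo $x-\omega$, we get a nonzero locally nilpotent derivation of $\C[U,V]$ that kills $H$.

Give $U,V$ the weights $\deg(u_\omega),\deg(v_\omega)$, and let $u_\omega^+,v_\omega^+$ be the leading forms for the usual degree. Then $H^+(u_\omega^+,v_\omega^+)=0$, so $H^+$ has at least two terms. By \S\ref{Sec:Leading} and Lemma~\ref{Lem:Key} with $d=1$, we have $H^+=\lambda(V-\gamma U^n)^m$, whence $v_\omega^+=\gamma(u_\omega^+)^n$. If $\omega$ is real, \eqref{Eq:Conj} gives in the same way $v_\omega^+=\overline\gamma(u_\omega^+)^n$, so $\gamma$ is real. We can again choose $g\in\R[x]$ with $g(\omega)=\gamma$. Replacing $v$ with $v-gu^n$ keeps the pair admissible, preserves $T$ and lowers $\deg(v_\omega)$, a contradiction.
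\end{proof}

\subsection{Real forms of the threefolds $X_{d,k,\ell}$}

Let $X=X_{d,k,\ell}$ and $I=(x^d,z^k+x+t^\ell)\subset R$, so that $\C[X]=R[x^{-d}I]\subset R[1/x]$. Every automorphism of $R$ that preserves $(x)$ and $I$ extends to $\C[X]$. This applies to $\rho$, and to
\[\theta_a\colon f(x,z,t)\mapsto f(a^{k\ell}x,a^\ell z,a^kt),\qquad a\in\C^*.\]

\begin{theorem}[{\cite[Section~4]{MJ}}]\label{Thm:MJ}
Every $\C$-automorphism of $\C[X]$ preserves $R$ and $I$. Its restriction to $R$ is of the form $\nu\theta_a$, where $a\in\C^*$ and $\nu$ is a $\C[x]$-automorphism congruent to the identity modulo $x$.
\end{theorem}

\begin{theorem}[\cite{EMV}]\label{Thm:EMV}
Every automorphism of $\R[x,z,t]/(x^d)$ over $\R[x]/(x^d)$ with Jacobian $1$ lifts to an $\R[x]$-automorphism of $\R[x,z,t]$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
Let $\sigma$ be a real structure on $\C[X]$. We show that it is conjugate to $\rho$. By Theorem~\ref{Thm:MJ}, it restricts to $\nu\theta_a\rho$ on $R$. Reducing $\sigma^2z=z$ modulo $x$ gives $|a|=1$. After conjugating by $\theta_b$ with $b^2=a$, we may therefore assume that $\sigma=\nu\rho$. Then $\rho\nu\rho=\nu^{-1}$ and $\nu(I)=I$. Moreover $\Jac(\nu)=1$, as it is a constant congruent to $1$ modulo $x$.

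Proposition~\ref{Prop:Family} provides a $\C[x]$-automorphism $\alpha\colon(z,t)\mapsto(u,v)$ of $R$ such that $\sigma=\alpha\rho\alpha^{-1}$. We have to correct it so that it preserves $I$.

On $R'=R/(x^d)$ we have $(\nu-\id)^d=0$. So the $\C[x]$-linear operators
\[\nu^\tau=\sum_{j=0}^{d-1}\binom{\tau}{j}(\nu-\id)^j,\qquad\tau\in\R,\]
of $R'$ interpolate the integer powers of $\nu$. The relations
\begin{gather*}
\nu^\tau(fg)=\nu^\tau(f)\,\nu^\tau(g),\qquad\nu^\tau\nu^{\tau'}=\nu^{\tau+\tau'},\qquad\rho\nu^\tau\rho=\nu^{-\tau},\\
\nu^\tau(IR')\subset IR',\qquad\Jac(\nu^\tau)=1
\end{gather*}
hold for integer exponents. Evaluated on given elements, they are polynomial identities in $\tau,\tau'$ with coefficients in $R'$ or $R'/IR'$, so they hold for all real exponents. Thus $\beta=\nu^{1/2}$ is an automorphism of $R'$ with Jacobian $1$ that preserves $IR'$, and on $R'$ we have
\[\beta\rho\beta^{-1}=\beta^2\rho=\sigma=\alpha\rho\alpha^{-1}.\]
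Hence $\alpha^{-1}\beta$ commutes with $\rho$, that is, it has real coefficients. In particular the constant $\Jac(\alpha)$ is real, and dividing $u$ by it, we may assume that it is $1$. By Theorem~\ref{Thm:EMV}, $\alpha^{-1}\beta$ lifts to a $\C[x]$-automorphism $\psi$ of $R$ with real coefficients.

The automorphism $\varphi=\alpha\psi$ fixes $x$ and induces $\beta$ on $R'$. As $x^d\in I$, it preserves $I$, and so extends to $\C[X]$. Finally, $\varphi\rho\varphi^{-1}=\alpha\rho\alpha^{-1}=\sigma$ on $R$, and therefore on $\C[X]\subset R[1/x]$.
\end{proof}

\end{document}
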